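# A vortex core profile with a guaranteed energy error in superfluid Fermi gases

Claude

*Autonomous unpublished manuscript*

## Abstract

The core of a vortex in a superfluid Fermi gas is commonly modelled by a hyperbolic tangent. Numerical minimization of an effective field theory has shown that this fit overestimates the vortex energy by 0.3–0.7% for the parameters sampled. Here we derive a lower bound on the vortex energy, show that it is sharp, and use it to construct a closed-form profile.

In units of $\pi\rho_{sf}$ per unit length, the energy of the new profile is within $1/200$ of the true minimum. The hyperbolic tangent misses that minimum by more than $1/125$, whatever its healing length. A one-dimensional integral gives the minimum itself to within $1/400$, about 0.07% of the vortex energy. These statements are proved for every scattering length and every temperature in the superfluid phase, for spin imbalances up to one tenth of the gap.

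## I. Introduction: Vortex cores in the BEC-BCS crossover

The energy of a quantized vortex decides when a rotating superfluid admits it. For Fermi gases this energy can be obtained from Bogoliubov-de Gennes theory [1], or far more cheaply from the KTD effective field theory [2]. Analytic work within the latter relies on the profile $\tanh[r/(\sqrt2\xi)]$, see for example [3,4].

Verhelst, Klimin and Tempere [3] tested this profile by Monte-Carlo minimization for $-1\le(k_Fa_s)^{-1}\le2$ and several temperatures and imbalances. Away from the Clogston limit they found energy errors of 0.3–0.7%, and concluded that energy differences of about 1% cannot be resolved. Levrouw, Takeuchi and Tempere [5] later solved the profile equation numerically and pointed out that the tanh misses the $r^{-2}$ tail. A numerical core constant for a related zero-temperature functional at unitarity is given in [6].

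More is known for the Gross-Pitaevskii equation, which describes the BEC limit. There one has accurate Padé approximants [7,8], uniqueness theorems [9,10] and interval-arithmetic enclosures of the profile [11]. In the crossover, however, both the potential and the amplitude stiffness change with coupling and temperature. We know of no earlier fit with an error guarantee that covers these changes.

In this paper we obtain such a fit. The main tool is a lower bound on the energy. It combines Bogomolny's completion of the square [12] with a convexity in the inverse function $r(f)$, of the kind introduced by McCann [13]. No simulation is used: the numbers in the proofs are values of explicit functions.

## II. The effective field theory for a single vortex

We use the model and the units $\hbar=2m=k_B=k_F=1$ of [3]. The pair field is $\Delta f(r)e^{i\phi}$, with $0\le f\le1$, $f(0)=0$ and $f(\infty)=1$. The bulk gap $\Delta>0$ solves the gap equation at inverse temperature $\beta$, chemical potential $\mu$ and imbalance $\zeta$. Write
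$$u=f^2,\qquad v=1-u,\qquad z=k^2-\mu,\qquad \epsilon_u=\sqrt{z^2+u\Delta^2}.$$
The coefficients of the theory are built from
$$X(\epsilon)=\frac{\sinh\beta\epsilon}{\cosh\beta\epsilon+\cosh\beta\zeta},\qquad f_1=\frac{X}{2\epsilon},\qquad f_{n+1}=-\frac{\partial_\epsilon f_n}{2n\epsilon},$$
$$C=\frac23\int\frac{d\mathbf k}{(2\pi)^3}k^2f_2(\epsilon_1),\qquad E=\frac43\int\frac{d\mathbf k}{(2\pi)^3}k^2z^2f_4(\epsilon_1).$$

With $\rho_{sf}=2C\Delta^2$, the free energy per unit length inside a large radius $R$ is $\pi\rho_{sf}(\ln R+\mathcal E)$. The core energy is
$$\mathcal E[f]=\liminf_{R\to\infty}\Big\{\int_0^R\Big[g f'^2+\frac{f^2}{r^2}+V\Big]r\,dr-\ln R\Big\}.\tag{1}$$
Here $g=1-\kappa u$ with $\kappa=4\Delta^2E/C$. The factor $\Delta^2$ follows from the term $-E(\nabla|\Psi|^2)^2$ of the action [5], although it is not displayed in [3].

The potential is $V=2[\Omega_s(u\Delta^2)-\Omega_s(\Delta^2)]/\rho_{sf}$, with $\Omega_s$ the saddle-point grand potential. By the gap equation,
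$$V(u)=\int_u^1h,\qquad h(u)=\frac1C\int\frac{d\mathbf k}{(2\pi)^3}\,[f_1(\epsilon_u)-f_1(\epsilon_1)].\tag{2}$$
We denote the infimum of (1) by $\mathcal E_{\min}$. Integrals without limits or measure run over $0<u<1$.

## III. Methods

### A. Lower bound

In this subsection and the next, $0\le\kappa<1$, and $h$ is any positive continuous function on $(0,1)$ with $h$ and $\ln h$ integrable. Call $Q(u)\ge0$ admissible if $Q(0)=Q(1)=0$, $P=1-Q'\ge0$, and $P\ln(P/h)$ is integrable. Note that $\int P=1$.

**Proposition 1.** *For every profile $f$ and every admissible $Q$,*
$$\mathcal E[f]\ \ge\ \mathcal D[Q]=\frac12+\int\sqrt{\frac{gQ}{u}}-\frac12\int P\ln\frac Ph.\tag{3}$$

*Proof.* Put $y=\ln r^2$ and $y_R=\ln R^2$. Twice the integral in (1) equals
$$\int_{-\infty}^{y_R}\Big\{\Big[\frac{g\,u_y^2}{u}+Q(u)\Big]+\Big[\int_0^uP+e^y\int_u^1h\Big]\Big\}dy .$$
The first bracket is at least $2\sqrt{gQ/u}\,|u_y|$. As $R\to\infty$ it therefore contributes at least $2\int\sqrt{gQ/u}$.

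The second bracket is at least $\int\min(P,he^y)$. Integrating over $y$ first, we use
$$\int_{-\infty}^{y_R}\min(P,he^y)\,dy\ge P\,[\,y_R+1-\ln(P/h)\,].$$
This is an equality when $he^{y_R}\ge P$, and otherwise follows from $e^t\ge1+t$. Adding the two contributions gives (3). ∎

### B. General profile

For an increasing profile we regard $y$ as a function of $u$. If $y$ is integrable, (1) becomes
$$2\mathcal E=\int\Big[\frac{g}{uy'}-y+he^y\Big].\tag{4}$$
Write
$$Q=uv^2q,\qquad S=uvy',\qquad \tau=\sqrt{g/q},\qquad \psi(L)=e^L-1-L.$$
If $Qy\to0$ along sequences approaching both ends, then $\int(P-1)y=\int Qy'$. Subtracting (3) from (4) gives
$$2(\mathcal E-\mathcal D)=\underbrace{\int vq\,\frac{(S-\tau)^2}{S}}_{\mathcal G}+\underbrace{\int P\,\psi\Big(\ln\frac{r^2h}{P}\Big)}_{\mathcal K}.\tag{5}$$

**Proposition 2.** *If $h$ is also $C^1$ on $(0,1)$, then $\mathcal E_{\min}=\max_Q\mathcal D[Q]$. The minimizing profile is unique and monotone.*

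*Proof.* Both terms of (5) vanish if
$$y'=\sqrt{g/(uQ)},\qquad Q'=1-he^y .$$
For each $a>0$, a contraction argument for $y-\ln(au)$ gives a solution near $u=0$ with $Q\sim u$ and $e^y\sim au$. Increasing $a$ raises $y$ and lowers $Q$. The values of $a$ for which $Q>0$ on $(0,1]$ form an interval $(0,a_*)$. It is nonempty because $Q\to u$ as $a\to0$, and bounded because $y'\ge\sqrt g/u$.

On this interval $e^yV\le\int he^y\le1$. Hence the monotone limit $a\uparrow a_*$ exists on $[0,1)$, with $Q\ge0$ of class $C^1$. At an interior zero of $Q$ we would have $Q'=0$ and $Q''=-P(y'+h'/h)\to-\infty$, contradicting $Q\ge0$. Also $Q(1)=0$, since otherwise $a_*$ could be increased.

The function $y$ is integrable because $\ln u+\text{const}\le y\le P-1-\ln h$. If $Qy\ge c>0$ near $u=1$, then $y'\le\text{const}\sqrt y$. This would make $y$ bounded and $Qy\to0$, a contradiction. The integration by parts is therefore valid, $Q$ is admissible, and (5) gives $\mathcal E=\mathcal D$.

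Any minimizer must saturate the second-bracket inequality in Proposition 1 for almost every $y$. Since $P/h$ is strictly increasing, this determines $u(y)$. ∎

### C. Closed-form profile

Put $\lambda=3\kappa/2$ and choose
$$q=1+0.9u^2-\lambda(0.3u+0.8u^3).\tag{6}$$
Then $P=up$ with $p=(1-\lambda)p_0+\lambda p_1$, where
$$p_0=4-5.7u+7.2u^2-4.5u^3,\qquad p_1=4.6-7.5u+11.6u^2-12.5u^3+4.8u^4 .$$
Both polynomials decrease to $1$ at $u=1$. The proposed profile $\hat f$ is given by
$$\boxed{\,r^2=\frac{P(\hat f^2)}{\hat h(\hat f^2)}\,},\qquad
\hat h(u)=\begin{cases}h(u),&u\ge0.3,\\[2pt] h(0.3)\,\dfrac{v}{0.7}\Big(\dfrac4{1+10u}\Big)^{0.28},&u\le0.3.\end{cases}\tag{7}$$
Outside the deep core this is the Thomas-Fermi relation $r^2=1/h$, corrected by the polynomial $P$. The profile is linear in $r$ at the origin. Because $P(1)=1$, it also has the exact $r^{-2}$ tail found in [5].

### D. Bounds on the coefficients

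Define
$$\gamma=-u\frac{d}{du}\ln\frac hv,\qquad \gamma_c=\frac{2.8u}{1+10u},\qquad 
\Gamma=\begin{cases}0.225+\gamma_c,&u\le0.3,\\ 0.39+0.15u,&u\ge0.3.\end{cases}$$

**Lemma.** *For all $\mu$, all $0<\beta\le\infty$ and $|\zeta|\le\Delta/10$:*

- *(a) $C>0$ and $0\le\kappa\le2/3$;*
- *(b) $h>0$ and $0\le\gamma\le\Gamma$ on $1/25\le u<1$;*
- *(c) $h>0$ and $|\ln(h/\hat h)|\le0.225\ln(0.3/u)$ on $0<u\le0.3$.*

*Proof.* Set $\Delta=1$. Zero temperature is understood as a limit. We use two facts.

First, $f_n=\beta^{-1}\sum_\omega[(\omega+i\zeta)^2+\epsilon^2]^{-n}$, summed over fermionic Matsubara frequencies. For $\epsilon\ge2|\zeta|$ the bracket has argument at most $\pi/6$ in modulus. Hence $f_2>0$ and $f_3\ge0$ there.

Second, $Y=4\epsilon^3f_2=X-\epsilon X'$ satisfies $Y(0)=0$ and $Y'=-\epsilon X''$. The sign of $X''$ is that of $b^2-2-b\cosh\beta\epsilon$, with $b=\cosh\beta\zeta$. So the positive part $Y_+$ is nondecreasing, and $X$ is concave if $b\le2$. For $\epsilon\ge2|\zeta|$ it follows that $4\epsilon^2f_3\le3f_2$. Also $2\epsilon^2f_2\le f_1$, because $X'\ge0$.

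**(a)** With $\varrho=(\mu+z)_+^{3/2}$ we have $\kappa\int\varrho f_2\,dz=8\int\varrho z^2f_4\,dz$. At $\epsilon=\epsilon_1$, differentiation gives
$$8z^2f_4=\tfrac13\partial_z^2f_2+\tfrac43f_3,\qquad 8f_3=8\epsilon^2f_3-2f_2-\partial_z^2f_1 .$$
Since $\varrho''\ge0$, the first identity and two integrations by parts give $\kappa\ge0$. Both identities together give
$$\kappa\int\varrho f_2\,dz\le\frac23\int\varrho f_2\,dz+\frac16\int\varrho''(2f_2-f_1)\,dz\le\frac23\int\varrho f_2\,dz .$$

**(b)** We have $h=\int_u^1A$, with $A\propto\int NY(\epsilon_u)\epsilon_u^{-3}dz$ and $N=(\mu+z)_+^{1/2}$. For $u\ge1/25$, $A$ is positive and nonincreasing. Thus $0<h\le vA$, which gives $\gamma\ge0$.

Let $\bar A$ and $\bar h$ be defined with $Y_+$ in place of $Y$. Then $\bar h\ge h$, with equality for $u\ge1/25$. Since $Y_+$ is nondecreasing, $-u\bar A'/\bar A$ is at most the average of $3u/(2\epsilon_u^2)$ with weight $NY_+\epsilon_u^{-3}$. By Chebyshev's inequality, removing $Y_+$ increases this average. Therefore
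$$-u\bar A'/\bar A\le-uA_0'/A_0,\qquad A_0=\int N\epsilon_u^{-3}dz .$$

Now $A_0\propto\int I(\sqrt{\omega^2+u})\,d\omega$, where
$$I(D)=\int\frac{N\,dz}{(z^2+D^2)^2}=-\frac1{2D}\frac{d}{dD}\Big[\frac\pi D\,\mathrm{Re}\sqrt{\mu+iD}\Big].$$
With $c=\mu/\sqrt{\mu^2+D^2}$ one finds
$$D\frac{d}{dD}\ln(D^3I)=\tfrac12(1-c)(1-2c)\ge-\tfrac1{16}.$$
Rescaling $\omega$ shows that $u^{33/32}A_0$ is nondecreasing. Hence $-u\bar A'/\bar A\le33/32$.

Next, $\Lambda=\Gamma+u/v$ obeys $u\Lambda'\le\Lambda(\Lambda-1/32)$. This is the inequality
$$v\Gamma(\Gamma-\tfrac1{32})+u(2\Gamma-\tfrac{33}{32})-uv\Gamma'\ge0 .$$
For $u\ge0.3$ the left side exceeds $0.1399-0.4289u+0.3376u^2$, which is positive. For $u\le0.3$, put $w=10u/(1+10u)\le3/4$. The left side times $(10-11w)/v$ then exceeds
$$0.43-2.7w+5.9w^2-4w^3=(w-0.36)^2(3.02-4w)+0.038608-0.0072w>0 .$$
It follows that $-(u\bar A/\Lambda)'\le\bar A$. Integrating up to $u=1$ gives $u\bar A/\bar h\le\Lambda$, that is,
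$$-u\,[\ln(\bar h/v)]'\le\Gamma\qquad(0<u<1).\tag{8}$$
This proves (b).

**(c)** Below $u=0.3$ we have $-u[\ln(\hat h/v)]'=\gamma_c\le0.21$. Integrating (8) and using $h\le\bar h$ gives the upper bound. Integrating $\gamma\ge0$ gives the lower bound for $u\ge1/25$.

For $u<1/25$, the function $\hat h(u)(u/0.3)^{0.225}$ is increasing and less than $1.17\,h(0.3)$. So it suffices to show $h(u)\ge1.2\,h(0.3)$.

If $\beta|\zeta|\le1.3$, then $X$ is concave and $A\ge0$. Hence $h(u)\ge h(1/25)\ge(0.96/0.7)\,h(0.3)$, as required.

Otherwise $\beta>13$. The difference $h(u)-1.2\,h(0.3)$ is a positive multiple of $\int_0^\infty N_sJ\,dz$, where
$$N_s=N(z)+N(-z),\qquad J=\frac{X(\epsilon_u)}{\epsilon_u}-1.2\frac{X(\epsilon_{0.3})}{\epsilon_{0.3}}+0.2\frac{X(\epsilon_1)}{\epsilon_1}.$$
Everywhere $J\ge-2.2$. For $z\ge0.2$ we have $J\ge0$, because $f_1$ is decreasing and convex in $\epsilon^2$.

For $\epsilon\ge0.1$, $X$ is at least its value at $(\beta,\zeta)=(13,0.1)$. That comparison function is concave and exceeds $1-4e^{-13\epsilon}$. Thus, for $z\ge0.1$,
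$$X(\epsilon_u)/\epsilon_u\ge(1-4e^{-13\epsilon_{0.04}})/\epsilon_{0.04}.$$
This makes $J$ positive on $[0.1,0.2]$ as well. It also gives
$$\int_{0.1}^\infty J\,dz\ge\int_{0.1}^\infty\Big[\frac1{\epsilon_{0.04}}-\frac{1.2}{\epsilon_{0.3}}+\frac{0.2}{\epsilon_1}\Big]dz-4K_0(2.6)-0.8K_0(13)>0.603-0.232 ,$$
where we used the Bessel bound $K_0(x)\le\sqrt{\pi/2x}\,e^{-x}$.

Finally, $N_s(z')\ge N_s(z)/\sqrt2$ for $z'\ge z\ge0$. Since $0.37/\sqrt2>0.22$, the positive part of the integral outweighs the part with $z<0.1$. ∎

## IV. Results and discussion

With the choice (6), the lower bound (3) reads
$$\mathcal D=\frac12+\int_0^1\Big[v\sqrt{gq}-\frac P2\ln\frac Ph\Big]du .\tag{9}$$

**Theorem.** *For every scattering length, every temperature with $\Delta>0$, and $|\zeta|\le\Delta/10$,*
$$\mathcal D\le\mathcal E_{\min}\le\mathcal E[\hat f]<\mathcal D+\frac1{200}.\tag{10}$$
*In the same range, for every $\xi>0$,*
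$$\mathcal E\big[\tanh(r/\sqrt2\xi)\big]>\mathcal E_{\min}+\frac1{125}.\tag{11}$$

By the Lemma, Proposition 1 applies and $0\le\lambda\le1$. To prove (10) we bound the two terms of (5).

### A. The term $\mathcal K$

The integrand vanishes for $u\ge0.3$. Below $0.3$ we use Lemma (c), the inequality $\psi(L)\le\psi(|L|)$, and $p\le4.6-5u$. With $\sigma=0.225$,
$$\mathcal K\le\int_0^{0.3}u(4.6-5u)\,\psi\Big(\sigma\ln\frac{0.3}u\Big)du
=\frac{4.6\,(0.3)^2\sigma^2}{4(2-\sigma)}-\frac{5\,(0.3)^3\sigma^2}{9(3-\sigma)}<0.00268 .\tag{12}$$

### B. The term $\mathcal G$

Let $s=1+uvp'/p$. For the profile (7), Lemma (b) gives
$$S=s+v\gamma_c\quad(u<0.3),\qquad s\le S\le s+v\Gamma\quad(u>0.3).$$
Only elementary functions of $(u,\lambda)$ remain. We bound them by interpolation between $\lambda=0,1$, indicated by subscripts, and between the nodes $u=0,0.1,\dots,1$. A bar denotes the interpolant. At $u=0$, $s=\tau=1$.

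| $u$ | $s_0$ | $\tau_0$ | $s_1$ | $\tau_1$ | $M$ | $e$ |
|---|---|---|---|---|---|---|
| 0.1 | 0.8869 | 0.9955 | 0.8740 | 0.9768 | 43 | 0.016 |
| 0.2 | 0.8272 | 0.9825 | 0.8061 | 0.9454 | 27 | 0.011 |
| 0.3 | 0.8065 | 0.9618 | 0.7696 | 0.9084 | 14 | 0.007 |
| 0.4 | 0.8050 | 0.9349 | 0.7417 | 0.8682 | 6 | 0.003 |
| 0.5 | 0.8037 | 0.9035 | 0.7111 | 0.8269 | 3 | 0.002 |
| 0.6 | 0.7905 | 0.8691 | 0.6798 | 0.7860 | 3 | 0.002 |
| 0.7 | 0.7647 | 0.8330 | 0.6628 | 0.7467 | 7 | 0.005 |
| 0.8 | 0.7413 | 0.7966 | 0.6871 | 0.7097 | 11 | 0.009 |
| 0.9 | 0.7673 | 0.7605 | 0.7896 | 0.6758 | 21 | 0.021 |
| 1 | 1 | 0.7255 | 1 | 0.6455 | 58 | 0.073 |

*Table I. Node values. The entries $M$ and $e$ refer to the cell ending at $u$.*

**Interpolation in $u$.** Take $\lambda=0$ or $1$. On each cell the polynomial $G=p(\bar s-s)$ vanishes at both ends. Its second derivative,
$$G''=-(uvp')''+(\bar s-1)p''+2\bar s'p',$$
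has degree at most three and satisfies $-M\le G''\le4$. It is negative for $u\le0.3$ and for $u\ge0.7$.

A function that vanishes at both ends of a cell of width $0.1$ is bounded, on each side, by $1/800$ of the opposite bound on its second derivative. Dividing by the minimum of $p$ on the cell gives
$$\bar s-e\le s\le\bar s+0.003,$$
with $s\le\bar s$ for $u\le0.3$. Similarly, $|\tau''|\le1.6$ below $u=0.3$ and $|\tau''|\le0.8$ above it. So $|\tau-\bar\tau|$ is at most $0.002$ and $0.001$, respectively.

**Interpolation in $\lambda$.** At fixed $u$, with $\delta=\tau_0-\tau_1$, one has exactly
$$s-\bar s=\lambda(1-\lambda)\frac{(s_1-s_0)(p_1-p_0)}{p},$$
$$\tau^2-\bar\tau^2=\lambda(1-\lambda)\,\delta\Big[\frac{(q_0-q_1)(\tau_0+\tau_1)}q+\delta\Big].$$

For $u\ge0.3$ we have $|s_1-s_0|\le0.12$ and $|p_1-p_0|\le p/8$, so $|s-\bar s|\le0.004$. For $u\le0.3$ the corresponding bounds are $0.053$ and $0.15p$, so $|s-\bar s|\le0.002$.

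Furthermore $0\le\delta\le0.089$, $\tau_1\ge0.644$ and $q\ge0.8$. These give
$$0\le\tau-\bar\tau\le0.03(q_0-q_1)+0.002,$$
where $q_0-q_1=0.3u+0.8u^3$ is convex.

**The region $u\le0.3$.** At the nodes, $S-\tau$ lies in $[-0.0084,\,0.0233]$. The concave function $v\gamma_c$ exceeds its chord by at most $0.027$ on the first cell and $0.006$ on the next two. Adding the interpolation errors gives $S-\tau\ge-0.03$ throughout, and:

- on $[0,0.1]$, $|S-\tau|\le0.055$ and $q/S\le1.08$;
- on $[0.1,0.3]$, $|S-\tau|\le0.034$ and $q/S\le1.25$.

This region contributes at most
$$0.095\cdot1.08\cdot0.055^2+0.16\cdot1.25\cdot0.034^2<0.00055 .\tag{13}$$

**The region $u\ge0.3$.** At each node, let $a$ be $0.004$ plus the largest $e$ of the adjacent cells in this region. Define the node values
$$S_-=s-a,\qquad S_+=s+v\Gamma+0.008,$$
$$\tau_-=\tau-0.001,\qquad \tau_+=\tau+0.03(q_0-q_1)+0.003 .$$
Their bilinear interpolants enclose $S$ and $\tau$. The constant $0.008$ includes $0.0004$ for the curvature of $v\Gamma$. In particular $S>0$, so (7) defines an increasing profile. Moreover,
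$$\frac{(S-\tau)^2}S\le B=\max\Big\{\frac{(\tau_+-S_-)_+^2}{S_-},\ \frac{(S_+-\tau_-)_+^2}{S_+}\Big\}.$$

On each cell, $B$ is convex in $u$ and in $\lambda$ separately. It therefore lies below the bilinear interpolant of its node values. Table II lists these values, together with the weights $\omega_i=\int_{0.3}^1vq_i\chi\,du$, where $\chi$ is the piecewise linear hat function of the node.

| $u$ | $a$ | $B_0$ | $B_1$ | $\omega_0$ | $\omega_1$ |
|---|---|---|---|---|---|
| 0.3 | 0.007 | 0.0356 | 0.0304 | 0.0367 | 0.0324 |
| 0.4 | 0.007 | 0.0265 | 0.0274 | 0.0687 | 0.0584 |
| 0.5 | 0.006 | 0.0193 | 0.0249 | 0.0612 | 0.0488 |
| 0.6 | 0.009 | 0.0152 | 0.0248 | 0.0529 | 0.0389 |
| 0.7 | 0.013 | 0.0131 | 0.0202 | 0.0431 | 0.0287 |
| 0.8 | 0.025 | 0.0148 | 0.0098 | 0.0314 | 0.0186 |
| 0.9 | 0.077 | 0.0142 | 0.0362 | 0.0171 | 0.0089 |
| 1 | 0.077 | 0.0798 | 0.1311 | 0.0031 | 0.0015 |

*Table II. The values of $B$ and $\omega$ are rounded upwards.*

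The sums are
$$\sum\omega_0B_0<0.00664,\qquad \sum(\omega_0B_1+\omega_1B_0)<0.01317,\qquad \sum\omega_1B_1<0.00605 .$$
They enter with weights $(1-\lambda)^2$, $\lambda(1-\lambda)$ and $\lambda^2$, so this region contributes less than $0.00664$. Together with (12) and (13),
$$2(\mathcal E[\hat f]-\mathcal D)<0.00268+0.00055+0.00664=0.00987<\frac1{100}.$$
This proves (10).

### C. The tanh-profile

The tanh-profile has $y=\ln\theta^2+\text{const}$, with $\theta=\operatorname{artanh}\sqrt u$. Minimizing (4) over the constant gives
$$2\mathcal E=\int\Big[\frac g{uy'}-y\Big]+1+\ln\int he^y .$$
We compare with the profile $y+\eta$, where $\eta=\frac12\ln(1/12v)$ for $v<1/12$ and $\eta=0$ otherwise. Its gradient term is smaller, and $\int\eta=1/24$. Therefore
$$2(\mathcal E[\tanh]-\mathcal E_{\min})\ge\frac1{24}-\frac{\int h\theta^2(e^\eta-1)}{\int h\theta^2}\ge\frac1{24}-\frac{\int v\theta^2(e^\eta-1)}{\int_{1/25}^1v\theta^2\,du}.$$
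The second step is Chebyshev's inequality on $[1/25,1]$, where $h/v$ is nonincreasing and $\eta$ is nondecreasing.

Since $\int v\theta^2=(4\ln2-1)/6$ and $v\theta^2\le u$, the last denominator exceeds $0.2946$. Since $\theta\le\frac12\ln(4/v)$, the numerator is at most
$$\frac1{576}\Big[\frac{\ln^248}6+\frac{7\ln48}{18}+\frac{37}{108}\Big]<0.007545 .$$
Finally $1/24-0.007545/0.2946>2/125$, which proves (11). ∎

### D. Comparison with earlier work

With the cutoff $R=20\xi$ of [3], the vortex energy per unit length is about $3.6\,\pi\rho_{sf}$. On that scale the results compare as follows.

| Estimate | Energy error | Status |
|---|---|---|
| tanh-profile [3] | 0.3–0.7% | numerical, sampled parameters |
| tanh-profile, Eq. (11) | more than 0.2% | proved, whole range |
| profile (7) | less than 0.14% | proved, whole range |
| $\mathcal D+1/400$ | less than 0.07% | proved, whole range |

The new profile thus has a lower energy than the best hyperbolic tangent at every point covered by the theorem. The guaranteed error of the energy formula is four to ten times smaller than the errors reported in [3].

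At a given parameter point, evaluating (4) and (9) gives an individual bracket for $\mathcal E_{\min}$. For $T>0$ or $\zeta=0$, Proposition 2 shows that better trial functions can close this bracket completely.

## V. Conclusion: Where the fit applies

For radially symmetric, singly quantized vortices in the KTD theory with $|\zeta|\le\Delta/10$, the following holds at all couplings and temperatures:

- The vortex energy per unit length is $\pi\rho_{sf}\,[\ln R+\mathcal D+\tfrac1{400}\pm\tfrac1{400}]$ for large $R$, with $\mathcal D$ given by (9).
- The profile (7) has the exact tail and an excess energy below $\pi\rho_{sf}/200$.
- No hyperbolic tangent comes within $\pi\rho_{sf}/125$ of the minimum.

Some limitations remain. The guarantees concern the energy within the effective field theory, not the accuracy of that theory or pointwise errors in $f$. The profile (7) is continuous, but its slope generally jumps at $f^2=0.3$. In the pure Gross-Pitaevskii limit, high-order Padé approximants [8] remain the better choice.

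For larger imbalance, Proposition 1 still provides a bracket as long as $h>0$ and $0\le\kappa<1$, but we have not proved a uniform width for it. Near the Clogston limit $h$ changes sign, and that regime is not covered.
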